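\documentclass[a4paper,oneside,reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\la{\lambda}
\def\ka{\kappa}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\gl{\mathfrak{gl}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
\Large\bf
Bispectrality for the quantum non-abelian Toda chain\\
and the inverse problem for $\gl_N$ chains
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\textbf{Abstract.}
The local operators of an open quantum chain with rational $N\times N$ Lax matrices,
such as the $\gl_N$ XXX chain, are expressed in closed form through the dual
(Gelfand--Tsetlin) variables. As a consequence, the open non-abelian Toda chain on
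$GL_r^n$ is shown to be bispectral, with $nr^2$ explicit commuting dual Hamiltonians.

\section{Introduction}

A quantum integrable system is called {\em bispectral} \cite{DG} if its joint
eigenfunctions $\Psi(x,\la)$ also diagonalise a complete commuting family of operators
in the spectral variables $\la$, with eigenvalues that are functions of the coordinates
$x$. Finding this family is a part of the {\em inverse problem}, which asks how an
arbitrary local operator acts on the variables $\la$.

For the open Toda chain the answer is due to Babelon \cite{Bab1,Bab2}. Sklyanin
\cite{Skl} derived it from the $R$-matrix algebra of the $2\times2$ Lax matrix, and
predicted that the method would extend to other models, including the XXX chain.
Kozlowski \cite{Koz} obtained dual equations for the entries of the partial monodromy
matrices. Dual Hamiltonians have since been found for Toda chains of other root systems
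and with boundary terms \cite{DE1,DE2,BDK}. Two dual operators were found for a spin
deformation of the $q$-Toda chain \cite{MP,Muc}. All these chains have one degree of
freedom per site. For spin chains of higher rank, local operators can be written through
fused transfer matrices \cite{MT}, and matrix elements of a generating set of operators
are known in separated variables \cite{GPR}. We know of no counterpart of Babelon's
formulae for them.

The aim of this paper is to solve the inverse problem for Lax matrices of any size $N$
with the rational $R$-matrix. Theorem~\ref{thm1} gives a single formula for all such
chains, and the sites may be of different types. It confirms the prediction of
\cite{Skl} for the XXX chain, in every rank. We then apply it to the non-abelian Toda
chain \cite{BMRL,Kor,OC}, whose coordinates are $n$ invertible $r\times r$ matrices.
Theorem~\ref{thm2} shows that this chain is bispectral and gives a complete set of dual
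Hamiltonians. The results of \cite{Bab1,Skl} are the case $r=1$.

The idea of cutting the chain in two and imposing conjugation conditions at the dual
variables is taken from \cite{Skl}. For $N>2$ the shift operators coming from the Lax
matrix no longer commute, and we replace Cramer's rule, used in \cite{Skl}, by a
cancellation of poles. The dual variables are those of \cite{NT,GKLO}. The difference
operators that appear in the answer are known in the theory of Coulomb branches as
minuscule, or fundamental, monopole operators \cite{BFN,MW}. The answer itself is a
quantum analogue of the expression of a Baker--Akhiezer matrix through tau functions
\cite{DJKM}.

\section{Description of the model}

We work in the quantum case throughout, in units where the parameter $\mathrm{i}\eta$
of \cite{Skl} equals $-1$. Following \cite{FPT}, by a {\em Lax matrix of degree}
$\mu=(\mu_1\geq\ldots\geq\mu_N)\in\Z^N$ we mean an operator-valued $N\times N$ matrix
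$L(u)$, polynomial in $u$, with two properties. It satisfies the $R$-matrix relations
\begin{equation}\label{RLL}
 (u-v)\,[L_{ab}(u),L_{cd}(v)]=L_{cb}(u)L_{ad}(v)-L_{cb}(v)L_{ad}(u),
\end{equation}
and it has a Gauss decomposition $L=FHE$ in formal Laurent series in $u^{-1}$,
\begin{equation}\label{gauss}
 F=1+\frac{F^{(1)}}u+\ldots,\quad
 H=u^{\mu}\Bigl(1+\frac{H^{(1)}}u+\ldots\Bigr),\quad
 E=1+\frac{E^{(1)}}u+\ldots
\end{equation}
Here $F$ is lower unitriangular, $H$ is diagonal, $E$ is upper unitriangular, and
$u^\mu=\diag(u^{\mu_1},\ldots,u^{\mu_N})$.

Let $L''$ and $L'$ be Lax matrices with mutually commuting entries. Then $L=L''L'$
satisfies \eqref{RLL}. Take the Gauss decomposition $E''F'=\tilde F\tilde H\tilde E$,
in which all factors are $1+O(u^{-1})$ and $\tilde F^{(1)}=F'^{(1)}$. The Gauss factors
of $L$ are
\begin{equation}\label{prod}
 F=F''\cdot H''\tilde F(H'')^{-1},\qquad H=H''\tilde HH',\qquad
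 E=(H')^{-1}\tilde EH'\cdot E'.
\end{equation}
Hence $L$ is again a Lax matrix, and the degrees add. A {\em chain} is given by local
Lax matrices $\ell_1,\ldots,\ell_n$ with mutually commuting entries. Its monodromy
matrix is
\begin{equation}
 L(u)=\ell_n(u)\ldots\ell_1(u).
\end{equation}

For $\ell(u)=uJ+M$ with a numerical matrix $J$, the relations \eqref{RLL} reduce to
$[M_{ab},M_{cd}]=J_{cb}M_{ad}-J_{ad}M_{cb}$. This holds in our two main examples.

The {\em XXX chain} has $\ell_j(u)=u+S_j$, of degree $(1,\ldots,1)$. The entries of
$S_j$ are generators of $\gl_N$ with an arbitrary central character, which also absorbs
the inhomogeneity.

The {\em non-abelian Toda chain} has $N=2r$, coordinates $g_1,\ldots,g_n\in GL_r$, and
\begin{equation}\label{toda}
 \ell_j(u)=\begin{pmatrix}u+X_j&-g_j\\ g_j^{-1}&0\end{pmatrix},\qquad
 (X_j)_{ab}=\sum_{c=1}^r (g_j)_{ac}\frac{\partial}{\partial (g_j)_{bc}}.
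\end{equation}
With $K=(u+X_j)^{-1}$ we have
\begin{equation}\label{todagauss}
 \ell_j(u)=\begin{pmatrix}1&0\\ g_j^{-1}K&1\end{pmatrix}
 \begin{pmatrix}u+X_j&0\\0&(u+g_j^{-1}X_jg_j)^{-1}\end{pmatrix}
 \begin{pmatrix}1&-Kg_j\\0&1\end{pmatrix},
\end{equation}
so the degree is $\omega=(1,\ldots,1,-1,\ldots,-1)$. The Hamiltonian of the open chain is
\begin{equation}\label{ham}
 \mathcal H=\frac12\sum_{j=1}^n\tr X_j^2+\sum_{j=1}^{n-1}\tr\bigl(g_{j+1}g_j^{-1}\bigr).
\end{equation}

The integrals of motion are quantum minors. The standard facts \eqref{minor}--\eqref{ff}
about them can be found in \cite[Chapters 1 and 3]{Mol} and \cite{NT}; see \cite{FPT} for
general degree $\mu$. For rows $\ba=(a_1,\ldots,a_i)$ and columns
$\bb=(b_1,\ldots,b_i)$ put
\begin{equation}\label{minor}
 L^{\ba}_{\bb}(u)=\sum_{\pi}\sgn\pi\;
 L_{a_1b_{\pi(1)}}(u)\,L_{a_2b_{\pi(2)}}(u+1)\ldots L_{a_ib_{\pi(i)}}(u+i-1).
\end{equation}
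A minor is antisymmetric in its rows and in its columns, and commutes with the entries
of its submatrix. For $L=L''L'$ one has the Cauchy--Binet formula
$L^{\ba}_{\bb}=\sum_{\bc}(L'')^{\ba}_{\bc}\,(L')^{\bc}_{\bb}$, summed over increasing
$\bc$. Define
\begin{equation}
 A_i=L^{1\ldots i}_{1\ldots i},\qquad C_{ci}=L^{1\ldots i-1,c}_{1\ldots i},\qquad
 C_i=C_{i+1,i},\qquad f_i=F_{i+1,i}.
\end{equation}
Then $A_i(u)=H_{11}(u+i-1)\ldots H_{ii}(u)$ is monic of degree $\mu_1+\ldots+\mu_i$, and
all the $A_i(u)$ commute. Moreover $[A_i(u),C_k(v)]=0$ for $i\neq k$,
$[C_i(u),C_k(v)]=0$ for $|i-k|\neq1$, and
\begin{equation}\label{AC}
 (u-v)\,[A_i(u),C_i(v)]=C_i(u)A_i(v)-C_i(v)A_i(u),
\end{equation}
\begin{multline}\label{ff}
 (u-v)f_i(u)f_{i+1}(v)-(u-v-1)f_{i+1}(v)f_i(u)\\
 =F_{i+2,i}(u)-F_{i+2,i}(v)+f_{i+1}(v)f_i(v).
\end{multline}

For the chain \eqref{toda}, $\deg A_i=n\min(i,2r-i)$. Thus $A_{2r}=1$, and the other
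$A_i$ have $nr^2$ non-leading coefficients in total, one for each degree of freedom.
The coefficient of $u^{nr-2}$ in $A_r(u)$ equals $-\mathcal H$ plus a polynomial in
$\sum_j\tr X_j$.

We shall also need a Pl\"ucker relation. Expanding \eqref{minor} along the first row
gives
\begin{equation}\label{row}
 L^{c,\ba}_{1\ldots i}(u)=\sum_{d=1}^i(-1)^{d-1}L_{cd}(u)\,
 L^{\ba}_{1\ldots\hat d\ldots i}(u+1).
\end{equation}
As a column vector indexed by $c$, this is a right linear combination of the first $i$
columns of $L$, and therefore of the first $i$ columns of $F$. Such a combination is
determined by its first $i$ entries. Apply this to $C_{ci}$ and to
$Z_{ci}=L^{1\ldots i-1,c,i+1}_{1\ldots i+1}$. By antisymmetry, the only nonzero entry
among the first $i$, respectively $i+1$, is the one with $c=i$. Hence
\begin{equation}\label{CZ}
 C_{ci}=F_{ci}A_i,\qquad Z_{ci}=(F_{ci}-F_{c,i+1}f_i)\,A_{i+1},
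\end{equation}
all arguments being $u$. Since $A_{i+1}$ commutes with $A_i$ and $C_i$, it follows that
\begin{equation}\label{pluecker}
 C_{ci}(u)A_{i+1}(u)-C_{c,i+1}(u)C_i(u)=Z_{ci}(u)A_i(u).
\end{equation}
Likewise, \eqref{ff} multiplied on the right by $A_i(u)A_{i+1}(v)$ becomes
\begin{multline}\label{CC}
 (u-v)C_i(u)C_{i+1}(v)-(u-v-1)C_{i+1}(v)C_i(u)\\
 =C_{i+2,i}(u)A_{i+1}(v)-Z_{i+2,i}(v)A_i(u).
\end{multline}

We can now introduce the dual variables. Assume that the quantum determinant of each
$\ell_j$, that is, its $N\times N$ minor, is a scalar polynomial $d_{Nj}(u)$. For $i<N$
choose a monic scalar polynomial $d_{ij}(u)$ that divides all $i\times i$ minors of
$\ell_j$. The choice $d_{ij}=1$ is the one to make for the Toda chain and for generic
representations of $\gl_N$. Other choices serve degenerate representations. By the
Cauchy--Binet formula, $d_i=\prod_jd_{ij}$ divides $A_i$. The {\em dual variables}
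$\la_{ik}$ are the remaining zeros of the eigenvalues of the $A_i$:
\begin{equation}\label{eig}
 A_i(u)\Psi(\la)=p_i(u)\Psi(\la),\qquad
 p_i(u)=d_i(u)\prod_{k=1}^{n_i}(u-\la_{ik}),
\end{equation}
where $n_i=\deg A_i-\deg d_i$ and $n_N=0$. We say that $\la_{ik}$ lies in row $i$. We
always take $\la$ {\em generic}: modulo $\Z$, the $\la_{ik}$ differ from one another and
from the zeros of $d_1,\ldots,d_N$.

Let $T_x$ denote the shift $x\mapsto x+1$ of a single dual variable $x$. A {\em wave
function} is a family of solutions of \eqref{eig}, in any representation of the chain,
normalised by
\begin{equation}\label{norm}
 C_i(x)\Psi=p_{i+1}(x)\,T_x\Psi\qquad\text{for $x$ in row $i$}.
\end{equation}
Every solution of \eqref{eig} at one generic point $\la^0$ extends uniquely to a wave
function on the non-negative integer shifts of $\la^0$. Indeed, \eqref{AC} at $v=x$
shows that $C_i(x)\Psi$ satisfies \eqref{eig} with $x$ replaced by $x+1$. For $x$ in
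row $i$ and $y$ in row $i+1$, \eqref{CC} gives
\[
 (x-y)\,C_i(x)C_{i+1}(y)\Psi=(x-y-1)\,C_{i+1}(y)C_i(x)\Psi .
\]
With the factor $p_{i+1}(x)$ in \eqref{norm}, this says that the order of the two shifts
is irrelevant. For all other pairs of variables the operators $C_i$ commute. The
existence of nonzero solutions for our two examples is shown in Section~4.

The operators of the chain act on the values of $\Psi$, so they commute with all
difference operators in $\la$.

\section{Solving the inverse problem}

{\bf Problem.} {\it Find the action of the entries of $\ell_1,\ldots,\ell_n$ on a wave
function in terms of the dual variables and their shifts.}

For classical $\mathfrak{sl}_2$ chains, Kuznetsov \cite{Kuz} gave a recursive solution
that removes one site at a time. The solution below is quantum, holds for every $N$,
and involves no recursion.

\medskip
{\bf Solution.} Fix $0\leq j\leq n$ and cut the chain:
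\begin{equation}
 L=L''L',\qquad L''=\ell_n\ldots\ell_{j+1},\qquad L'=\ell_j\ldots\ell_1 .
\end{equation}
Accordingly $d_i=d''_id'_i$, and we put $d''_0=1$. From now on $\mu$ is the degree of
$L''$.

Let $I$ be a subset of the dual variables, and $T_I=\prod_{x\in I}T_x$. For
$i=1,\ldots,N$ form two lists, counting zeros with multiplicity:
\begin{align*}
 P_i&=\{\text{variables of row $i$ that are in $I$}\}\cup\{\text{zeros of }d''_i(u+1)\},\\
 Q_i&=\{\text{variables of row $i$ that are not in $I$}\}\cup\{\text{zeros of }d'_i(u)\},
\end{align*}
and let $P_0$ be empty. We call the added zeros {\em frozen}. Write
$(P|Q)=\prod_{x\in P,\,y\in Q}(x-y)$, omitting the factors in which both $x$ and $y$ are
frozen. The {\em type} of $I$ is the vector $\ka\in\Z^N$ with
$|P_i|=\ka_1+\ldots+\ka_i$ for all $i$. Its sum $|\ka|$ always equals $|\mu|$. Define
the difference operators
\begin{equation}\label{tau}
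 \tau_\ka=\sum_{I\text{ of type }\ka}w_I\,T_I,\qquad
 w_I=\prod_{i=1}^{N-1}\frac{(P_i|Q_{i+1})}{(P_i|Q_i)},
\end{equation}
\begin{equation}\label{taub}
 \tau^b_\ka(u)=\sum_{I\text{ of type }\ka}\frac{(u-1|P_b)}{(u|P_{b-1})}\,w_I\,T_I
 =u^{\ka_b}\bigl(\tau_\ka+O(u^{-1})\bigr).
\end{equation}
Subsets of type $\mu$ exist, because $d''_i$ divides $A''_i$ and $d'_i$ divides $A'_i$.
Thus $\tau_\mu\neq0$. Finally, let $e_1,\ldots,e_N$ be the standard basis of $\Z^N$, and
$s_b(\ka)=(-1)^{\ka_1+\ldots+\ka_{b-1}}$.

\begin{theorem}\label{thm1}
Let $W_j(u)=F(u)^{-1}\ell_n(u)\ldots\ell_{j+1}(u)$, where $F$ is the lower Gauss factor
of $L$. For every wave function and all $1\leq b,c\leq N$,
\begin{equation}\label{main}
 W_j(u)_{bc}\;\tau_\mu\Psi=s_b(\mu+e_c)\,s_c(\mu)\;\tau^b_{\mu+e_c-e_b}(u)\,\Psi
\end{equation}
as Laurent series in $u^{-1}$.
\end{theorem}

For the proof, introduce the matrices
\begin{equation}
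 G(u)=W_j(u)^{-1}=L''(u)^{-1}F(u),\qquad \Phi_{ab}(u)=G_{ab}(u)A_b(u).
\end{equation}
They have the following properties.

\begin{enumerate}
\item[(i)] $\Phi_{ab}(u)$ is a polynomial divisible by $d''_{b-1}(u+1)\,d'_b(u)$.
\item[(ii)] Asymptotics as $u\to\infty$:
\begin{equation}\label{asymp}
 G(u)=\Bigl(1+\frac{F'^{(1)}-H''^{(1)}-E''^{(1)}}{u}+O(u^{-2})\Bigr)u^{-\mu}.
\end{equation}
\item[(iii)] Conjugation conditions: for every variable $x$ in row $b$,
\begin{equation}\label{conj}
 \Phi_{ab}(x)\,\Psi=\Phi_{a,b+1}(x)\,T_x\Psi .
\end{equation}
\end{enumerate}

To prove (i), note that $\Phi_{ab}=\sum_c(L''^{-1})_{ac}C_{cb}$ by \eqref{CZ}. In the
expansion \eqref{row} of $C_{cb}$, the matrix $L''(u)^{-1}$ turns the first factor
$L_{cd}(u)$ into $L'_{ad}(u)$. Apply the Cauchy--Binet formula to the second factor, and
then use \eqref{row} for $L'$. The result is
\begin{equation}\label{Phi}
 \Phi_{ab}(u)=\sum_{\bc}(L'')^{1\ldots b-1}_{\bc}(u+1)\;(L')^{\bc,a}_{1\ldots b}(u),
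\end{equation}
which implies (i). For the ordinary Toda chain, the second row of $\Phi$ is
$\bigl(L'_{21}(u),\,L''_{11}(u+1)\bigr)$, the pair of polynomials used in \cite{Skl}.

Property (ii) holds because $G=(E'')^{-1}\tilde F(H'')^{-1}$ by \eqref{prod}.

To prove (iii), multiply \eqref{pluecker} on the left by $L''(u)^{-1}$:
\[
 \Phi_{ab}A_{b+1}-\Phi_{a,b+1}C_b=\Bigl(\sum_c(L''^{-1})_{ac}Z_{cb}\Bigr)A_b .
\]
The bracket is a polynomial, again by \eqref{row}. Set $u=x$ and apply both sides to
$\Psi$. The right-hand side vanishes. By \eqref{eig} and \eqref{norm}, what remains is
\eqref{conj} multiplied by $p_{b+1}(x)\neq0$.

Properties (i) and (iii) enter the proof through the following lemma.

\begin{lemma}\label{lem1}
For every $a$ and every $\ka\in\Z^N$ with $|\ka|=|\mu|+1$, the series
\begin{equation}\label{Y}
 Y_{a,\ka}(u)=\sum_{b=1}^N s_b(\ka)\,G_{ab}(u)\,\tau^b_{\ka-e_b}(u)\,\Psi
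\end{equation}
is a polynomial in $u$.
\end{lemma}

\begin{proof}
The eigenvalue of $A_b(u)$ on $T_I\Psi$ is $(u-1|P_b)(u|Q_b)$. For $I$ of type
$\ka-e_b$ we have $s_b(\ka)=(-1)^{|P_{b-1}|}$. Hence \eqref{Y} is the expansion at
infinity of the rational function
\[
 \sum_{b=1}^N\ \sum_{I\text{ of type }\ka-e_b}
 \frac{w_I}{(P_{b-1}|u)\,(u|Q_b)}\;\Phi_{ab}(u)\,T_I\Psi .
\]
By (i), the frozen factors of the denominators cancel. The remaining poles are simple
and lie at the dual variables.

Let $x$ be a variable in row $b$. A pole at $u=x$ occurs only in the terms $(b,I)$ with
$x\notin I$ and in the terms $(b+1,I')$ with $x\in I'$. The map
$I\mapsto I'=I\cup\{x\}$ is a bijection between these two sets of terms. Let $P_i,Q_i$
be the lists of $I$, and let $Q_b^\circ=Q_b\setminus\{x\}$. The two residues are
\[
 \frac{w_I\;\Phi_{ab}(x)\,T_I\Psi}{(P_{b-1}|x)\,(x|Q_b^\circ)}
 \qquad\text{and}\qquad
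 -\,\frac{w_{I'}\;\Phi_{a,b+1}(x)\,T_xT_I\Psi}{(P_b|x)\,(x|Q_{b+1})} .
\]
The scalar coefficients are opposite, since \eqref{tau} gives
\[
 \frac{w_{I'}}{w_I}=\frac{(P_b|x)\,(x|Q_{b+1})}{(P_{b-1}|x)\,(x|Q_b^\circ)} .
\]
The two vectors are equal by \eqref{conj}, taken at the point $\la$ shifted by $T_I$,
where $x$ is unchanged. So all residues cancel in pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\ka=\mu+e_c$. By \eqref{taub} and \eqref{asymp}, the $b$-th term of \eqref{Y} is
$O(u^{-1})$ unless $a=b=c$. In that case it equals $s_c(\mu)\tau_\mu\Psi+O(u^{-1})$.
Since the sum is a polynomial,
\[
 \sum_b G_{ab}(u)\,s_b(\mu+e_c)\,\tau^b_{\mu+e_c-e_b}(u)\Psi
 =\delta_{ac}\,s_c(\mu)\,\tau_\mu\Psi .
\]
Multiplying on the left by the matrix $G^{-1}=W_j$ gives \eqref{main}.
\end{proof}

Theorem~\ref{thm1} solves the Problem. The difference operators with rational
coefficients have a skew field of fractions. A relation $O\,\tau\Psi=\tau'\Psi$ with
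$\tau\neq0$ represents the operator $O$ of the chain by the fraction $\tau^{-1}\tau'$.
Sums are represented by sums, and products by products in the reverse order. Such
fractions already occur for the ordinary Toda chain \cite{Bab2}. Formula \eqref{main}
gives the fraction for every coefficient of $W_j=u^\mu\bigl(1+O(u^{-1})\bigr)$, and the
coefficients of
\begin{equation}
 \ell_j(u)=W_j(u)^{-1}\,W_{j-1}(u)
\end{equation}
are polynomials in the coefficients of $W_j$ and $W_{j-1}$.

For the XXX chain no products are needed. Here $\mu=(m,\ldots,m)$ with $m=n-j$. By
\eqref{asymp}, the coefficient of $u^{m-1}$ in \eqref{main} reads
\begin{subequations}\label{xxx}
\begin{align}
 (S_n+\ldots+S_{j+1})_{bc}\;\tau_\mu\Psi&=(-1)^{m(b+c)}\,\tau_{\mu+e_c-e_b}\Psi,
 \qquad b<c,\\
 (S_j+\ldots+S_1)_{bc}\;\tau_\mu\Psi&=(-1)^{m(b+c)}\,\tau_{\mu+e_c-e_b}\Psi,
 \qquad b>c,\\
 (S_n+\ldots+S_{j+1})_{bb}\;\tau_\mu\Psi&=\sum_{I\text{ of type }\mu}
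 \Bigl(\sum_{x\in P_{b-1}}x-\sum_{x\in P_b}(x+1)\Bigr)w_I\,T_I\Psi .
\end{align}
\end{subequations}
Every local generator $(S_j)_{bc}$ is thus the difference of two explicit fractions,
coming from the cuts $j$ and $j-1$. For $b,c\leq r$ the same formulae, with
$\mu=m\omega$ and $X$ in place of $S$, give the momenta of the chain \eqref{toda}.

\section{Dual Hamiltonians}

For the non-abelian Toda chain there are no frozen zeros. Row $i$ has
$n_i=n\min(i,2r-i)$ variables, and the operators \eqref{tau} do not depend on the cut:
\begin{equation}\label{tautoda}
 \tau_\ka=\sum_{\substack{I_i\subset\{1,\ldots,n_i\}\\ |I_i|=\ka_1+\ldots+\ka_i}}
 \Biggl(\prod_{i=1}^{2r-1}\prod_{k\in I_i}
 \frac{\prod_{l\notin I_{i+1}}(\la_{ik}-\la_{i+1,l})}
      {\prod_{l\notin I_i}(\la_{ik}-\la_{il})}\Biggr)\,T_I .
\end{equation}
This is what allows us to remove the denominator $\tau_\mu$.

Let $0\leq m\leq n-1$, and let $\ba,\bc\subset\{1,\ldots,r\}$ be subsets of the same
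size $k$. Write $\Sigma\ba$ for the sum of the elements of $\ba$, and put
\begin{equation}
 \ka(\ba,\bc)=m\omega+\sum_{c\in\bc}e_c-\sum_{a\in\ba}e_{r+a},
\end{equation}
\begin{equation}\label{D}
 D^{(m)}_{\ba\bc}=
 (-1)^{\binom{mr}2+\binom k2+m(kr+\Sigma\ba+\Sigma\bc)}\;\tau_{\ka(\ba,\bc)} .
\end{equation}

\begin{theorem}\label{thm2}
The open non-abelian Toda chain is bispectral.

{\rm(a)} Every wave function satisfies
\begin{equation}\label{dual}
 D^{(m)}_{\ba\bc}\,\Psi=
 \frac{\det\bigl(g_{n-m}^{-1}\bigr)_{\ba\bc}}{\det g_n\ldots\det g_{n-m+1}}\;\Psi ,
\end{equation}
where the numerator is the minor of $g_{n-m}^{-1}$ with rows $\ba$ and columns $\bc$.

{\rm(b)} If the coordinates of $\la^0$ are algebraically independent over $\Q$, there is
a wave function with $\Psi(\la^0)\neq0$ that is holomorphic in $g$ on an open ball in
$GL_r^n$.

{\rm(c)} All the operators \eqref{D} commute. The $nr^2$ operators with $k=1$ are
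algebraically independent.
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
Cut the chain at $j=n-m$, so that $\mu=m\omega$ and $s_b(\mu)=(-1)^{m(b-1)}$. Apply
\eqref{prod} to $L'=\ell_j\cdot(\ell_{j-1}\ldots\ell_1)$. The lower left block of the
second factor of $F'$ is $O(u^{-3})$. Therefore \eqref{todagauss} gives
\[
 F'^{(1)}_{r+a,\,c}=(g_j^{-1})_{ac},\qquad 1\leq a,c\leq r .
\]

Let $k\geq1$, $a=\min\ba$ and $\bc=\{c_1<\ldots<c_k\}$. Use Lemma~\ref{lem1} for the
row $r+a$ and $\ka=\ka(\ba,\bc)+e_{r+a}$. By \eqref{taub} and \eqref{asymp}, the terms
of \eqref{Y} with $b=r+a$ or $b\in\bc$ are $O(u^{-1})$, and all the others are
$O(u^{-2})$. The signs are $s_{r+a}(\ka)=(-1)^ks_{r+a}(\mu)$ and
$s_{c_l}(\ka)=(-1)^{l-1}s_{c_l}(\mu)$. The coefficient of $u^{-1}$ must vanish, so
\[
 \tau_{\ka(\ba,\bc)}\Psi=\sum_{l=1}^k(-1)^{k+l+m(r+a+c_l)}\,(g_j^{-1})_{ac_l}\;
 \tau_{\ka(\ba\setminus a,\,\bc\setminus c_l)}\Psi .
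\]
Up to sign, this is the expansion of a determinant along its first row. Induction on
$k$ gives
\begin{equation}\label{laplace}
 \tau_{\ka(\ba,\bc)}\Psi=(-1)^{\binom k2+m(kr+\Sigma\ba+\Sigma\bc)}
 \det(g_j^{-1})_{\ba\bc}\;\tau_{m\omega}\Psi .
\end{equation}
For $k=r$ this says that
$\tau_{(m+1)\omega}\Psi=(-1)^{\binom r2+mr}\det g_{n-m}^{-1}\;\tau_{m\omega}\Psi$.
Since $\tau_0=1$, induction on $m$ gives
\begin{equation}\label{tele}
 \tau_{m\omega}\Psi=\frac{(-1)^{\binom{mr}2}}{\det g_n\ldots\det g_{n-m+1}}\,\Psi,
 \qquad 0\leq m\leq n .
\end{equation}
Substituting \eqref{tele} into \eqref{laplace} proves \eqref{dual}.
\end{proof}

For the remaining parts we need the independence of the original Hamiltonians. Denote
by $\gamma_1,\ldots,\gamma_{nr^2}$ the non-leading coefficients of
$A_1,\ldots,A_{2r-1}$.

\begin{lemma}\label{lem2}
The monomials $\gamma^\alpha$ satisfy no nontrivial relation
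$\sum_\alpha\varphi_\alpha(g)\,\gamma^\alpha=0$ with polynomial coefficients
$\varphi_\alpha$.
\end{lemma}

\begin{proof}
Grade the differential operators by giving $(g_j)_{ab}$ the weight $j(r+b-a)$. Then
$(\ell_j)_{ab}$ has weight $j(b-a)$. By the Cauchy--Binet formula, $A_i$ is a sum of
products $(\ell_n)^{\bc_n}_{\bc_{n-1}}\ldots(\ell_1)^{\bc_1}_{\bc_0}$ with
$\bc_0=\bc_n=\{1,\ldots,i\}$. Such a product has weight
$\sum_{j=1}^{n-1}(\Sigma\bc_j-\Sigma\bc_0)\geq0$. Hence the part of $A_i$ of lowest
weight is the product $\bar A_i$ of the one-site principal minors. A nontrivial relation
for the $A_i$ would therefore give a nontrivial relation for the $\bar A_i$.

For one site, \eqref{todagauss} identifies the principal minors. Those with $i\leq r$
are the Capelli determinants of the upper left corners of $X$. Those with $i\geq r$ are,
up to shifts of $u$, the Capelli determinants of the lower right corners of $-g^{-1}Xg$.
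The entries of these two matrices generate the left and the right translations of
$GL_r$. The matrix elements of the irreducible representations of $GL_r$ in
Gelfand--Tsetlin bases are thus joint eigenfunctions. They are labelled by pairs of
patterns with a common top row, and their eigenvalues are Zariski dense in $\C^{r^2}$.

Products of $n$ such functions are eigenfunctions of the $\bar A_i$. Every monic
polynomial factors into monic polynomials of prescribed degrees, so their eigenvalues
are Zariski dense in $\C^{nr^2}$. Applying a relation for the $\bar A_i$ to these
eigenfunctions shows that all its coefficients vanish.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The system \eqref{eig} at $\la^0$ has the form $\gamma_l\Psi=\chi_l\Psi$, where the
numbers $\chi_l$ are algebraically independent over $\Q$. Suppose that
$1=\sum_lO_l(\gamma_l-\chi_l)$ for some differential operators $O_l$ with coefficients
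in $\C(g)$. This is a linear algebraic system for those coefficients, so they may be
taken in $\Q(\chi,g)$. Clearing denominators gives a polynomial identity
\[
 \varphi(g,\chi)=\sum_lO_l(\chi)\,(\gamma_l-\chi_l),\qquad\varphi\neq0,
\]
in which the $\chi_l$ may be regarded as indeterminates. Move them to the right and
replace them by the commuting operators $\gamma_l$. The right-hand side becomes zero,
contrary to Lemma~\ref{lem2}.

So the system generates a proper left ideal. By the Riquier--Janet existence theorem,
such a system has a nonzero holomorphic solution near a generic point. By Section~2,
this solution extends to a wave function.
\end{proof}

The same argument applies to the XXX chain with generic highest weights, realised by
differential operators on flag varieties. One adjoins the weights to $\Q$ and uses the
Gelfand--Tsetlin vectors of Verma modules in place of the matrix elements.

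\begin{proof}[Proof of {\rm(c)}]
Take the wave function from (b). The operator $\tau_{n\omega}$ shifts all the variables
by $1$. By \eqref{tele}, $\Psi$ is nonzero at the points $\la^0+(M,\ldots,M)$,
$M\geq0$. For large $M$ such a value is obtained from any given $\Psi(\la)$ by means of
\eqref{norm}. Hence all the $\Psi(\la)$ are nonzero. Their eigenvalues are distinct, so
they are linearly independent.

Consequently, a difference operator with non-negative shifts and coefficients in
$\Q(\la)$ annihilates $\Psi$ only if it is zero. By (a), the commutator of any two
operators \eqref{D} annihilates $\Psi$, so they commute. A polynomial relation between
the operators with $k=1$ would give the same relation between their eigenvalues. But
these $nr^2$ eigenvalues determine $g_n,g_{n-1},\ldots,g_1$ in turn by rational
formulae, so they are algebraically independent.
\end{proof}

For $r=1$, the operators \eqref{tautoda} are
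$\sum_{|I|=m}\prod_{k\in I,\,l\notin I}(\la_k-\la_l)^{-1}\,T_I$, and \eqref{tele} gives
Babelon's equations \cite{Bab1}. For $n=1$, \eqref{dual} is the Clebsch--Gordan rule
for the matrix elements of $GL_r$. For example, let $n=1$ and $r=2$, with rows $(x)$,
$(y_1,y_2)$ and $(t)$. Then the matrix $g^{-1}$ acts as
\[
 \sum_{(k,l)=(1,2),(2,1)}\frac1{y_k-y_l}
 \begin{pmatrix}(x-y_l)(y_k-t)\,T_x&y_k-t\\ (x-y_l)\,T_xT_t&T_t\end{pmatrix}T_{y_k}.
\]
The determinant of this matrix is $-T_xT_{y_1}T_{y_2}T_t$, in agreement with
\eqref{tele}.

\section{Discussion}

We have extended the results of \cite{Bab1,Skl,Koz} in two directions. The inverse
problem is solved in closed form for every chain of Lax matrices
\eqref{RLL}--\eqref{gauss} with scalar quantum determinants. A complete set of dual
Hamiltonians is obtained for the Toda chain with matrix coordinates of any size. The
second result rests on the fact that for the Toda chain the operators $\tau_\ka$ do not
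depend on the cut. For the XXX chain they do, and the formulae \eqref{xxx} remain
fractions.

Our formulae require generic $\la$. In finite-dimensional representations the zeros of
the minors differ by integers, and a limiting procedure would be needed. We have not
treated the trigonometric and elliptic $R$-matrices, nor the Plancherel theorem for the
Hamiltonian \eqref{ham}.

\end{document}
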